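\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Some Bounds for the Number of Points\\ of a $\beta(i)$ Design: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal D$ be a family of $k$ point subsets (blocks) of a $v$ point set, and let $d$ be the largest number of points shared by two blocks. If each $(d+2i-1)$ point set meets exactly one block in at least $d+i$ points, then $\mathcal D$ is a $\beta(i)$ design. For such designs Noda proved that
$\frac{(d+2i)(k-d)}{i}\le v\le\frac{(d+2i-2)(k-d)}{i-1}$.
Bannai and Noda, in ``Some bounds for the number of blocks III'', sharpened these bounds for designs which do not attain them, and deduced an improvement of the Roos bound for perfect codes in the Johnson scheme. We give a short, self-contained proof of their results, including the conditions for equality. It rests on one count of pairs of points and one sum of squares.
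\end{abstract}

\section{Introduction}

This paper gives a new proof of the main results of Bannai and Noda \cite{BN}, whose terminology we keep. A {\it design} $\mathcal D=(\Omega,\mathcal B)$ consists of a $v$ point set $\Omega$ and a family $\mathcal B$ of at least two $k$ point subsets, the {\it blocks}. Its {\it parameter} is $(v,k,d)$, where $d$ is the largest size of the intersection of two distinct blocks. We always write $c=k-d$. Note that $1\le c\le v-k$.

\medskip\noindent
{\bf Definition 1 ($\boldsymbol{\beta(i)}$ design)}\\
{\it Let $1\le i\le c$. A design is a $\beta(i)$ design if each $(d+2i-1)$ point subset of $\Omega$ meets exactly one block in at least $d+i$ points.}

\medskip
These are the designs which attain Noda's upper bound on the number of blocks \cite{Noda}. They are also known as diameter perfect codes in the Johnson scheme \cite{AAK}. In \cite{Noda}, and in an equivalent form in \cite{AAK}, it is shown that they satisfy
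\begin{equation}\label{noda}
\frac{(d+2i)c}{i}\le v\le\frac{(d+2i-2)c}{i-1},
\end{equation}
the upper bound being for $i\ge2$. The cases of (\ref{noda}) which we need will be proved again below.

All formulas become shorter in terms of the four numbers
\[
j=i-1,\qquad p=d+i-1,\qquad s=c-i+1,\qquad t=v-k-i+1.
\]
They are positive when $i\ge2$, and $d=p-j$, $c=j+s$, $k=p+s$, $v-k=j+t$.

For $X\subset\Omega$ let $X'=\Omega\setminus X$. The {\it complementary design} $\mathcal D'$ has the blocks $B'$, $B\in\mathcal B$. Its parameter is $(v,k',d')=(v,v-k,v-2k+d)$, and
\begin{equation}\label{compl}
|X'\cap B'|=v-k-|X|+|X\cap B|.
\end{equation}
Put $i'=c-i+1$. Then $|X|=d+2i-1$ is equivalent to $|X'|=d'+2i'-1$, and for such $X$, (\ref{compl}) reads $|X'\cap B'|-(d'+i')=|X\cap B|-(d+i)$. So if $\mathcal D$ is a $\beta(i)$ design, then $\mathcal D'$ is a $\beta(i')$ design. Its four numbers are
\[
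(j',p',s',t')=(c-i,\ v-k-i,\ i,\ d+i)=(s-1,\ t-1,\ j+1,\ p+1).
\]
The upper bound in (\ref{noda}) now says $jt\le ps$, and the lower bound says $j't'\le p's'$.

As in \cite{BN}, the conditions for equality involve the families
\begin{align*}
S_1&=\{X\subset\Omega\mid |X|=d+2i-4,\ |X\cap B|\le d+i-2\mbox{ for all }B\in\mathcal B\},\\
S_2&=\{X\subset\Omega\mid |X|=d+2i+2,\ |X\cap B|\le d+i+1\mbox{ for all }B\in\mathcal B\}.
\end{align*}
For $X\in S_1$ let $\alpha_1(X)$ be the number of blocks meeting $X$ in $d+i-2$ points. For $X\in S_2$ let $\alpha_2(X)$ be the number of blocks meeting $X$ in $d+i+1$ points.

In \S2 we obtain the two bounds of Bannai and Noda on $v$ (Theorems 1 and 2), and in \S3 their bounds for perfect codes (Theorem 3). These follow from two basic propositions, which are proved in \S4. Theorems and propositions carry the same numbers as in \cite{BN}. Define
\[
G(j,p,s,t)=j(j-1)t(t+1)-2jpst+p(p-1)s(s+1).
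\]

\medskip\noindent
{\bf Proposition 6}\\
{\it Every $\beta(i)$ design with $i\ge2$ satisfies $jt\le ps$. If $jt<ps$, then $G(j,p,s,t)\ge0$, with equality exactly when $\alpha_1$ is constant on $S_1$.}

\medskip\noindent
{\bf Proposition 7}\\
{\it Every $\beta(i)$ design with $c\ge i+1$ satisfies $j't'\le p's'$. If $j't'<p's'$, then $G(j',p',s',t')\ge0$, with equality exactly when $\alpha_2$ is constant on $S_2$.}

\medskip
When expanded, these two values of $G$ are the quantities $g(v-k,d,c,i)$ and $h(v-k,d,c,i)$ of \cite[(1.7), (1.9)]{BN}.

The idea of using the second moment of $\alpha_1$ is due to Bannai and Noda. They center it at the mean of $\alpha_1$, and therefore need $|S_1|$. Most of their proof is spent on this number, which they find from a binomial identity and polynomial interpolation; a quartic must then be factored. We center the second moment at another number, which is read off from a local count. Then neither $|S_1|$ nor $|\mathcal B|$ is needed, and $G$ appears directly, in the identity (\ref{square}).

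The local count uses two known Steiner systems, $S(2,s+1,t+1)$ and $S(2,s+1,s+t+1)$. For perfect codes they go back to Etzion \cite{E96,E01} and Etzion and Schwartz \cite{ES}. For diameter perfect codes see \cite[Theorem 4]{AAK} and \cite[Lemma 2.7]{WLS}. We construct them in the course of the proof, which relies on no outside result.

\medskip\noindent
{\bf Remark}
{\it
\begin{enumerate}
\item Wang, Li and Shi {\rm\cite[Lemma 3.6]{WLS}} recently obtained the inequality of Proposition 6 in another way, for $i\ge3$, $v\ge2k$ and $c\ge2i$. After a change of notation, the right side of their equation {\rm(21)} is $G$. Their argument uses an equitable partition of a Johnson graph, the spectrum of that graph and the expansion of the dual Hahn polynomials, and it describes equality by a spectral condition. The proof in \S4 needs none of these tools.
\item Etzion, Zhang and Zhong {\rm\cite{EZZ}} have shown that the Johnson scheme has no nontrivial perfect code. Building on this, {\rm\cite[Corollary 1.7]{WLS}} shows that $S(5,8,24)$ and its complement are the only $\beta(i)$ designs with $d>0$ and $1<i<c$. It follows in hindsight that no design meets the hypotheses of Theorems 1--3, although many meet those of Propositions 6 and 7. That route to the theorems is far longer: it includes the inequality mentioned in {\rm(1)}, explicit estimates for primes, linear forms in logarithms and machine computation.
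\end{enumerate}}

\section{Two bounds on $\boldsymbol v$}

\noindent
{\bf Theorem 1}\\
{\it Suppose that a $\beta(i)$ design has $i\ge3$ and $v\ge2k$, and does not attain the upper bound in {\rm(\ref{noda})}. Then $v\le k+\gamma_1$, where
\begin{align*}
\gamma_1&=\frac{2(c-i+1)d+2(i-1)c-3i+4}{2(i-2)}-\frac{\sqrt{\Delta_1}}{2(i-1)(i-2)},\\
\Delta_1&=(i-1)^2(i-2)^2\\
&\qquad+4(i-1)(c-i+1)(c-2i+3)(d+i-1)(d+2i-3).
\end{align*}
Equality holds exactly when $\alpha_1$ is constant on $S_1$.}

\medskip\noindent
{\bf Theorem 2}\\
{\it Suppose that a $\beta(i)$ design has $c\ge i+1$ and $v\le2k$, and does not attain the lower bound in {\rm(\ref{noda})}. Then $v\ge k+\gamma_2$, where
\begin{align*}
\gamma_2&=\frac{2(c-i)d+2ic+3i+1}{2(i+1)}+\frac{\sqrt{\Delta_2}}{2i(i+1)},\\
\Delta_2&=i^2(i+1)^2+4i(c-i)(2i+1-c)(d+i)(d+2i+1).
\end{align*}
Equality holds exactly when $\alpha_2$ is constant on $S_2$.}

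\medskip
In \cite[(2.2), (2.4)]{BN} the same $\Delta_1$ and $\Delta_2$ are written out in powers of $d$. Both theorems come from solving $G\ge0$, and the next lemma selects the root.

\begin{lem}\label{root}
Let $j,p,s,t$ be positive integers with $j\le s$, $jt<ps$ and $G(j,p,s,t)\ge0$.
\begin{enumerate}
\item If $j\ge2$, then $y\mapsto G(j,p,s,y)$ has two real zeros, and $t$ is at most the smaller one.
\item The function $x\mapsto G(j,x,s,t)$ has two real zeros, and $p$ is at least the larger one.
\end{enumerate}
In each case equality is equivalent to $G(j,p,s,t)=0$.
\end{lem}
{\bf Proof}\\
If $x,y>0$ and $jy=xs$, then $x\le y$ and
\[
G(j,x,s,y)=xs\,(j-s+x-y-2)<0.
\]
So the first function is negative at $ps/j>t$, and the second is negative at $jt/s<p$. Both are quadratics with positive leading coefficient, and the assertions follow.
\hfill\qed

\medskip\noindent
{\bf Proof of Theorem 1.}\\
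Proposition 6 gives $jt<ps$ and $G(j,p,s,t)\ge0$. Since $v\ge2k$ means $t\ge p+s-j$, we get
\[
d(s-j)=ps-j(p+s-j)\ge ps-jt>0.
\]
Hence $j<s$, and Lemma \ref{root} (1) applies. The quadratic
\[
G(j,p,s,y)=j(j-1)y^2-j(2ps-j+1)y+p(p-1)s(s+1)
\]
has discriminant $j^2(j-1)^2+4jps(p+j-1)(s-j+1)=\Delta_1$. Therefore
\[
v-k=j+t\le j+\frac{2ps-j+1}{2(j-1)}-\frac{\sqrt{\Delta_1}}{2j(j-1)}=\gamma_1.
\]
The condition for equality is the one in Proposition 6.
\hfill\qed

\medskip\noindent
{\bf Proof of Theorem 2.}\\
Proposition 7 gives $j't'<p's'$ and $G(j',p',s',t')\ge0$. Since $v\ge2k'$, we get $j'<s'$ as above, and Lemma \ref{root} (2) applies. The quadratic
\[
G(j',x,s',t')=s'(s'+1)x^2-s'(2j't'+s'+1)x+j'(j'-1)t'(t'+1)
\]
has discriminant $s'^2(s'+1)^2+4j's't'(s'+t'+1)(s'-j'+1)=\Delta_2$. Therefore
\[
v-k=s'+p'\ge s'+\frac{2j't'+s'+1}{2(s'+1)}+\frac{\sqrt{\Delta_2}}{2s'(s'+1)}=\gamma_2.
\]
The condition for equality is the one in Proposition 7.
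\hfill\qed

\medskip\noindent
{\bf Remark}\\
{\it The hypotheses $v\ge2k$ and $v\le2k$ served only to give $j\le s$ and $j'\le s'$ respectively, and may be replaced by these inequalities.}

\section{Application to perfect codes}

In the Johnson graph $J(v,k)$ the vertices are the $k$ point subsets of $\Omega$, and $B$, $C$ are at distance $k-|B\cap C|$. A set $\mathcal C$ of vertices, called words, is a {\it perfect $e$-code} if every vertex is within distance $e$ of exactly one word. For $e\ge1$ we call $\mathcal C$ {\it trivial} if it consists of one word or of two complementary words.

Let $\mathcal C$ be nontrivial. Its words are at distance at least $2e+1$ from each other. A vertex at distance $e+1$ from one word is within distance $e$ of another, so the distance $2e+1$ occurs. Thus $\mathcal C$ is a $\beta(e+1)$ design with $c=2e+1$, and the upper bound in (\ref{noda}) is the bound $v\le(k-1)(2e+1)/e$ of Roos \cite{Roos}. Here $S_1$ consists of the $(k-3)$ point sets meeting every word in at most $k-e-2$ points, and $S_2$ of the $(k+3)$ point sets meeting every word in at most $k-e+1$ points.

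\medskip\noindent
{\bf Theorem 3}\\
{\it If $J(v,k)$ has a nontrivial perfect $e$-code with $e\ge2$, then
\begin{align*}
v&\le\frac{2ek}{e-1}-\frac{7e+1}{2(e-1)}-\frac{\sqrt{A_1}}{2e(e-1)},\\
v&\ge\frac{2(e+1)k}{e+2}+\frac{7e+6}{2(e+2)}+\frac{\sqrt{A_2}}{2(e+1)(e+2)},
\end{align*}
where
\begin{align*}
A_1&=e\left\{8(e+1)\left(k-\tfrac{e+3}{2}\right)^2-(e+2)(e-1)^2\right\},\\
A_2&=(e+1)\left\{8e\left(k-\tfrac{e-2}{2}\right)^2-(e-1)(e+2)^2\right\}.
\end{align*}
The upper bound is attained exactly when $\alpha_1$ is constant on $S_1$, and the lower bound exactly when $\alpha_2$ is constant on $S_2$.}

\medskip
We must know that neither bound in (\ref{noda}) is attained. This is due to Etzion and Schwartz \cite[Theorem 13]{ES}. For completeness we include a short argument, which like theirs uses divisibility conditions. The ones we need are obtained on the way in \S4.

\begin{lem}\label{divide}
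For a $\beta(i)$ design with $i\ge2$, the number $s(s+1)$ divides $t(t+1)$. If $jt<ps$, it also divides $(s+t)(s+t+1)$.
\end{lem}

\noindent
{\bf Proof of Theorem 3.}\\
We have $j=j'=e$ and $s=s'=e+1$, so Propositions 6 and 7 give
\[
et\le(e+1)p,\qquad e(p+1)\le(e+1)(t-1).
\]
If both are equalities, then $p=e$ and $t=e+1$. Hence $d=0$ and $v=2k$, and the code is trivial.

Suppose that exactly one is an equality. Passing to the complementary design if necessary, we may assume that it is the first. Then $p\equiv2t$ modulo $e+2$. By Lemma \ref{divide}, applied to the code and to its complement, $e+2$ divides $t(t+1)$, $t'(t'+1)$ and $(s'+t')(s'+t'+1)$. Since $t'=p+1$, this gives
\[
p(p+2)\equiv(p+1)(p+2)\equiv p(p+1)\equiv0\pmod{e+2}.
\]
The first and third products give $p\equiv0$, and then the second gives $2\equiv0$, which is false.

So both inequalities are strict. By the Remark in \S2, the conclusions of Theorems 1 and 2 hold with $i=e+1$, $c=2e+1$ and $d=k-2e-1$. For these values
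\begin{align*}
\Delta_1&=e^2(e-1)^2+8e(e+1)(k-e-1)(k-2)=A_1,\\
\Delta_2&=(e+1)^2(e+2)^2+8e(e+1)(k-e)(k+2)=A_2,
\end{align*}
and $k+\gamma_1$, $k+\gamma_2$ are the stated bounds.
\hfill\qed

\medskip\noindent
{\bf Remark}\\
{\it Nontriviality is tacit in {\rm\cite{BN}} and cannot be dropped. Two complementary words form a perfect $2$-code in $J(10,5)$, while the upper bound for $e=2$, $k=5$ is less than $9$.}

\section{Proof of the Basic Propositions}

Let $\mathcal D$ be a $\beta(i)$ design with $i\ge2$, and write $\alpha=\alpha_1$, $G=G(j,p,s,t)$. In our notation, every $(p+j+1)$ point set meets exactly one block in at least $p+1$ points. The family $S_1$ consists of the $(p+j-2)$ point sets $X$ meeting every block in at most $p-1$ points, and $\alpha(X)$ counts the blocks meeting $X$ in exactly $p-1$ points.

For any $W\subset\Omega$ and distinct blocks $B$, $C$ we have
\begin{equation}\label{two}
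|W\cap B|+|W\cap C|=|W\cap(B\cup C)|+|W\cap B\cap C|\le|W|+p-j,
\end{equation}
and equality forces $B\cap C\subset W\subset B\cup C$.

Let $Y$ be a $(p+j-1)$ point set. We call $Y$ {\it free} if it meets every block in at most $p-1$ points, and {\it tight} if it meets some block $B_Y$ in exactly $p$ points. By (\ref{two}), a tight set meets every other block in at most $p-1$ points. Tight sets exist: take $p$ points inside a block and $j-1$ points outside it. Put
\[
a=1+\frac{jt(t+1)}{ps(s+1)}.
\]

\begin{lem}\label{local}
We have
\[
\sum_{X\in S_1,\ X\subset Y}(a-\alpha(X))=
\begin{cases}
0&\mbox{if $Y$ is tight},\\[2pt]
\dfrac{G}{ps(s+1)}&\mbox{if $Y$ is free}.
\end{cases}
\]
\end{lem}
{\bf Proof}\\
Let $\mathcal L$ be the set of blocks meeting $Y$ in exactly $p-1$ points. Each of them has $s+1$ points outside $Y$ and misses $j$ points of $Y$. Let $R=\Omega\setminus Y$ if $Y$ is free, and $R=\Omega\setminus(Y\cup B_Y)$ if $Y$ is tight. Then $|R|=s+t+1$ and $|R|=t+1$ respectively. In the tight case (\ref{two}) is an equality for $W=Y$, $B\in\mathcal L$, $C=B_Y$, so that $B\setminus Y\subset R$ and $Y\setminus B\subset B_Y$.

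Let $P$ be a pair of points of $R$. A block meets $Y\cup P$ in at least $p+1$ points if and only if it belongs to $\mathcal L$ and contains $P$. Hence the sets $B\setminus Y$, $B\in\mathcal L$, cover each pair in $R$ exactly once, and
\begin{equation}\label{lines}
|\mathcal L|=\frac{|R|(|R|-1)}{s(s+1)}.
\end{equation}

If $Y$ is tight, then $Y\setminus\{z\}\in S_1$ exactly for the $p$ points $z\in Y\cap B_Y$. In $\alpha(Y\setminus\{z\})$ the block $B_Y$ is counted for all these $z$, a block $B\in\mathcal L$ is counted for the $j$ points $z\in Y\setminus B$, and no other block is counted. So these $p$ values of $\alpha$ add up to $p+j|\mathcal L|=pa$, as required.

If $Y$ is free, then all $p+j-1$ sets $Y\setminus\{z\}$ lie in $S_1$, and in the same way their values of $\alpha$ add up to $j|\mathcal L|$. The sum in the lemma is thus $(p+j-1)a-j|\mathcal L|$. Multiplied by $ps(s+1)$, it becomes
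\[
(p+j-1)\big(ps(s+1)+jt(t+1)\big)-jp\big(s(s+1)+2st+t(t+1)\big)=G.
\]
\hfill\qed

\medskip\noindent
{\bf Proof of Proposition 6}\\
Let $X\in S_1$. There are $s+t+2$ sets $Y=X\cup\{z\}$ with $z\notin X$. Such a set is tight if $z$ lies in one of the blocks counted by $\alpha(X)$, and is free otherwise. Each of these blocks has $s+1$ points outside $X$, and by the case of equality in (\ref{two}) no two of them share a point outside $X$. So $X$ lies in exactly $(s+1)\alpha(X)$ tight sets.

Let $f$ be the number of free sets. We add up Lemma \ref{local}, first over the tight sets, and then over the tight and the free sets together. With all sums taken over $S_1$, we obtain
\begin{equation}\label{sums}
\sum\alpha(a-\alpha)=0,\qquad (s+t+2)\sum(a-\alpha)=\frac{fG}{ps(s+1)}.
\end{equation}
Since $(a-\alpha)^2=a(a-\alpha)-\alpha(a-\alpha)$, it follows that
\begin{equation}\label{square}
\sum(a-\alpha)^2=\frac{af}{(s+t+2)\,ps(s+1)}\;G.
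\end{equation}

It remains to see when $f>0$. The number of free sets containing $X$ is $u(X)=s+t+2-(s+1)\alpha(X)$. By the first equation in (\ref{sums}),
\[
0\le\sum\alpha u=\big(s+t+2-(s+1)a\big)\sum\alpha=\frac{(t+1)(ps-jt)}{ps}\sum\alpha.
\]
Here $\sum\alpha>0$, because tight sets exist. Hence $jt\le ps$, and $jt<ps$ implies $f>0$. In that case (\ref{square}) shows that $G\ge0$, and that $G=0$ exactly when $\alpha=a$ throughout $S_1$. Finally, if $\alpha$ is constant, then its value is positive, and so equals $a$ by the first equation in (\ref{sums}).
\hfill\qed

\medskip\noindent
{\bf Proof of Proposition 7}\\
We have $i'=c-i+1\ge2$. A set $X$ has $d+2i+2$ points if and only if $X'$ has $d'+2i'-4$ points, and then (\ref{compl}) reads
\[
|X'\cap B'|-(d'+i'-2)=|X\cap B|-(d+i+1).
\]
So complementation carries $S_2$ and $\alpha_2$ of $\mathcal D$ to $S_1$ and $\alpha_1$ of $\mathcal D'$. The assertion is therefore Proposition 6 for $\mathcal D'$.
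\hfill\qed

\medskip\noindent
{\bf Proof of Lemma \ref{divide}}\\
The number (\ref{lines}) is an integer. A tight set always exists, and we have just seen that a free set exists when $jt<ps$.
\hfill\qed

\section{An Open Problem}

Problems 1 and 4 of \cite[\S6]{BN} are answered in \cite{WLS} and \cite{EZZ} respectively. The argument of \S4 replaces one spectral step of that work by counting, which suggests the following question.

\medskip\noindent
{\bf Problem}. {\it Can the $\beta(i)$ designs with $d>0$ and $1<i<k-d$ be determined without estimates for primes and without machine computation\,{\rm?}}

\end{document}
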